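\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{Definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\PG}{\mathcal S_G}
\newcommand{\tH}{\widehat H}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Qd}{Qd}

\title[Spheres with rank one isotropy]{Spheres with rank one isotropy,\\ one orbit type at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hambleton and Yal\c{c}\i n proved that a finite group of rank two, subject to explicit conditions on fusion and on normalizers, has a finite homotopy representation with rank one isotropy of prime power order. We give a short proof which builds the complex directly, by attaching cells and taking joins. It needs no chain complexes over the orbit category, no equivariant fibrations and no gluing of $p$-local models.
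\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group. In the unit sphere of a representation of $G$, every fixed set is again a sphere. Homotopy representations imitate this property. A \emph{finite $G$-homotopy representation} is a finite $G$-CW-complex $X$ such that $X^H$ is homotopy equivalent to the sphere of dimension $\dim X^H$, for every $H\le G$. The empty set counts as the sphere of dimension $-1$.

Write $\rk_p G$ for the largest $r$ such that $G$ contains $(\bZ/p)^r$. The \emph{rank} of $G$ is the maximum of these numbers. Swan \cite{swan2} showed that groups of rank one have free finite homotopy representations. For groups of rank two, the natural substitute for a free action is an action with rank one isotropy, and Hambleton and Yal\c{c}\i n \cite{hy16} gave conditions under which one exists. Our purpose is to give a simpler proof of their theorem.

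Let $\PG$ be the set of primes $p$ with $\rk_pG\ge2$. For $p\in\PG$, fix a Sylow $p$-subgroup $G_p$, and let $\cH_p$ be the set of $p$-subgroups of $G$ of rank at most one. Put $\cH=\bigcup_{p\in\PG}\cH_p$ and $W_G(H)=N_G(H)/H$.

\begin{Definition}
A subgroup $Z\le G_p$ is \emph{strongly closed} if it contains every element of $G_p$ which is $G$-conjugate to an element of $Z$. The group $\Qd(p)=(\bZ/p)^2\rtimes SL_2(p)$ is \emph{$p'$-involved} in $G$ if it embeds in $W_G(K)$ for some $K\le G$ of order prime to $p$. The group $G$ has the \emph{rank one intersection property} if any two rank one $2$-subgroups which meet non-trivially generate a $2$-group.
\end{Definition}

\begin{thma}[Hambleton--Yal\c{c}\i n {\cite[Theorem A]{hy16}}]
Suppose that the finite group $G$ has rank two, and that the following hold.
\begin{enumerate}
\item[(i)] For odd $p\in\PG$, the group $\Qd(p)$ is not $p'$-involved in $G$. If $2\in\PG$, then $\Omega_1(Z(G_2))$ is strongly closed or $G$ has the rank one intersection property.
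\item[(ii)] We have $\rk_qW_G(H)\le1$ whenever $1\ne H\in\cH_p$ and $q\neq p$ is a prime.
\end{enumerate}
Then $G$ has a finite homotopy representation all of whose isotropy groups belong to $\cH$.
\end{thma}

The proof in \cite{hy16} starts from an equivariant spherical fibration over a $p$-acyclic base. It passes to chain complexes over the orbit category, makes them finitely generated using Postnikov towers, and adds homology at the other primes. It then applies the gluing, finiteness and realization theorems of \cite{hpy} and the tightness theorem of \cite{hy14}; see \cite{survey} for a recent account of these methods. The sequel \cite{hy17} weakens the hypotheses, but the complexes obtained there need not be homotopy representations.

None of those results is used here. We deduce Theorem A from a realization theorem which applies to any finite group. By a \emph{dimension function} we mean a conjugation-invariant function $d$ from the subgroups of $G$ to the non-negative integers, such that $d(K)\le d(H)$ whenever $H\le K$. We call $H$ \emph{essential} if $d(H)>0$ and $d(K)<d(H)$ for all $K>H$.

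\begin{thmb}
Let $d$ be a dimension function for a finite group $G$, and assume the following.
\begin{enumerate}
\item[(a)] The intersection of two essential subgroups is essential.
\item[(b)] If $H$ is essential and $Q/H$ is a non-trivial Sylow subgroup of $W_G(H)$, then $Q/H$ has a unitary representation $U$ with $\dim_{\bR}U^{L/H}=d(L)$ for all $H\le L\le Q$.
\end{enumerate}
Then there are an integer $k\ge1$ and a finite $G$-homotopy representation $X$, with essential isotropy groups, such that $\dim X^H=k\,d(H)-1$ for all $H\le G$.
\end{thmb}

The complex is built one orbit type at a time. At the subgroup $H$, we attach cells until $X^H$ has a single reduced homology group $M$. A map from a linear sphere shows that $M\cong\bZ\oplus(\text{projective})$ over each Sylow subgroup of $W_G(H)$. It follows that some tensor power of $M$ is $\bZ$, up to free summands. A join realizes the tensor power, and the free summands are cancelled by changing cells in the top two dimensions. The maps from linear spheres are chosen afresh at each step and need not be compatible with one another. This is why no model for $X$ has to be prepared in advance.

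Several ideas are borrowed. Attaching cells by downward induction on orbit types, and using joins to remove finiteness obstructions, go back to Swan \cite{swan2}, tom Dieck--Petrie \cite{tdp} and Oliver--Petrie \cite{op}. Maps from Sylow representation spheres are used in \cite{hy17}. Essential subgroups and degree arguments like the one in Section \ref{sec:linear} are standard in this subject \cite{laitinen}, \cite[II.10]{td}. Proposition \ref{prop:power} is an integral form of the known fact that Sylow-trivial endotrivial modules have finite order (see \cite{grodal}). Closest in spirit is Krause's description \cite{krause} of invertible $G$-spectra through the stable module categories of the groups $W_G(H)$. That description, like the determination of dimension functions in \cite{tdp} and \cite{bauer}, concerns virtual homotopy representations, whereas Theorem A asks for an actual complex with restricted isotropy.

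Apart from textbook material, we quote only Swan's theorems on projective modules and two group-theoretic results of Jackson \cite{jackson}. Jackson's results are also the starting point of \cite{hy16}.

Sections \ref{sec:lattices} and \ref{sec:linear} contain the two tools, one algebraic and one topological. Theorem B is proved in Section \ref{sec:construction} and Theorem A in Section \ref{sec:proofA}. Section \ref{sec:discussion} recovers the more general existence statement of \cite[Theorem 5.1]{hy16} and gives an example.

\section{Lattices which are trivial over the Sylow subgroups}\label{sec:lattices}

Let $W$ be a finite group. All $\bZ W$-modules are finitely generated, and a \emph{lattice} is a module which is free over $\bZ$. Tensor products are taken over $\bZ$, with the diagonal action, and $\tH^*$ denotes Tate cohomology. We use three classical facts.

\begin{enumerate}
\item[(F1)] The tensor product of a lattice with a free (or projective) module is free (or projective). A short exact sequence of lattices splits if its first or last term is projective.
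\item[(F2)] A lattice $P$ is projective if, for each prime $\ell$ dividing $|W|$, we have $\tH^*(Q;P)=0$ for a Sylow $\ell$-subgroup $Q$ (Nakayama and Rim; see \cite[VI.8]{brown}).
\item[(F3)] The reduced projective class group $\widetilde K_0(\bZ W)$ is finite. Every projective module has a free submodule of finite index prime to any given positive integer (Swan \cite{swan1}).
\end{enumerate}

Call a lattice \emph{stably trivial} if it is isomorphic to $\bZ\oplus P$, with $P$ projective and with trivial action on $\bZ$. We identify an invariant element $y\in M^W$ with the map $\bZ\to M$ sending $1$ to $y$.

\begin{lemma}\label{lem:generator}
Let $W\ne1$, let $M$ be a lattice and let $y\in M^W$. Suppose that, for each prime $\ell$ dividing $|W|$, the map $y$ induces an isomorphism $\tH^*(Q;\bZ)\to\tH^*(Q;M)$ for a Sylow $\ell$-subgroup $Q$. Then $y\notin\ell M$ for each such $\ell$, and $M$ is stably trivial.
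\end{lemma}

\begin{proof}
The class of $y$ generates $\tH^0(Q;M)\cong\bZ/|Q|$. If $y=\ell y'$, then $y'$ is also invariant, so this generator is divisible by $\ell$, which is impossible. Hence $y=my_0$, where $m$ is prime to $|W|$ and $y_0\in M^W$ is such that $M/\bZ y_0$ is a lattice. The hypothesis holds for $y_0$ as well, so $\tH^*(Q;M/\bZ y_0)=0$ for each $Q$. By (F2) this quotient is projective, and therefore splits off.
\end{proof}

\begin{proposition}\label{prop:power}
Let $M$ be a lattice which is stably trivial over every non-trivial Sylow subgroup of $W$. Then
$$M^{\otimes k}\oplus F\cong\bZ\oplus F'$$
for some $k\ge1$ and some free $\bZ W$-modules $F$ and $F'$.
\end{proposition}

\begin{proof}
This is clear if $W=1$. Otherwise, let $e$ be the product of the numbers $\ell-1$ over the primes $\ell$ dividing $|W|$. We first show that $M^{\otimes e}$ is stably trivial.

Fix such a prime $\ell$ and a Sylow $\ell$-subgroup $Q$. Over $Q$, write $M=\bZ x\oplus(\text{projective})$, and let $\xi\colon M\to\bZ$ be the coefficient of $x$. The $Q$-map $\xi^{\otimes e}\colon M^{\otimes e}\to\bZ$ is onto and has projective kernel by (F1), so it induces an isomorphism on $\tH^*(Q;-)$. The element
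$$y_\ell=\sum_{wQ\in W/Q}(wx)^{\otimes e}$$
is $W$-invariant, and $\xi^{\otimes e}(y_\ell)=\sum\xi(wx)^e$.

The terms of the last sum are constant on the $Q$-orbits in $W/Q$. So modulo $\ell$ only the fixed cosets contribute, namely those with $w\in N_W(Q)$. Such a $w$ acts as an automorphism of $\tH^0(Q;M)$, a group which $\xi$ identifies with $\bZ/|Q|$. Thus $wx$ is a generator along with $x$, and $\xi(wx)$ is prime to $\ell$. By Fermat's theorem,
$$\xi^{\otimes e}(y_\ell)\equiv|N_W(Q):Q|\not\equiv0\pmod\ell.$$

Put $y=\sum_\ell c_\ell y_\ell$, where $c_\ell$ is the product of the prime divisors of $|W|$ other than $\ell$. For each $\ell$, the corresponding integer $\xi^{\otimes e}(y)$ is prime to $\ell$, so $y$ induces an isomorphism on $\tH^*(Q;-)$. Lemma \ref{lem:generator} now gives $M^{\otimes e}\cong\bZ\oplus P$, with $P$ projective over $\bZ W$.

By (F3), there are free submodules $F_1,F_2\subseteq P$ of coprime finite indices. The sequence
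$$0\to F_1\otimes F_2\to(F_1\otimes P)\oplus(P\otimes F_2)\to P\otimes P\to0$$
is exact, because after localizing at any prime one of the $F_i$ equals $P$. By (F1), it follows that $P\otimes P$ is stably free, and hence so is $P^{\otimes i}$ for all $i\ge2$. Therefore
$$M^{\otimes ej}\cong\bZ\oplus P^{\oplus j}\oplus(\text{stably free}).$$
When $j$ is the order of $\widetilde K_0(\bZ W)$, the module $P^{\oplus j}$ is also stably free, and we take $k=ej$.
\end{proof}

\section{Comparison with linear spheres}\label{sec:linear}

Throughout this section $\ell$ is a prime and $Q\ne1$ is an $\ell$-group. An \emph{$\ell$-equivalence} is a map which induces an isomorphism on homology with coefficients in $\bZ_{(\ell)}$. We begin with a form of the localization theorem of Smith theory (compare \cite[VII.10]{brown}).

\begin{lemma}\label{lem:smith}
Let $f\colon A\to B$ be a $Q$-map between non-empty finite $Q$-CW-complexes, both with reduced homology concentrated in degree $m\geq 1$. If $f^L$ is an $\ell$-equivalence for all $1\ne L\le Q$, then $f$ induces an isomorphism $\tH^*(Q;H_m(A))\to\tH^*(Q;H_m(B))$.
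\end{lemma}

\begin{proof}
We may assume that $f$ is cellular. Let $C$ be its mapping cone, and put $C^s=\bigcup_{L\ne1}C^L$. The subcomplexes $C^L$, for $L\neq 1$, are $\bZ_{(\ell)}$-acyclic and are closed under intersection. So $C^s$ is $\bZ_{(\ell)}$-acyclic, by the Mayer--Vietoris sequence. The cellular chain complex of $(C,C^s)$ is a bounded complex of free $\bZ Q$-modules.

Thus the Tate hypercohomology of $Q$ vanishes on the reduced chains of $C^s$ and on the chains of $(C,C^s)$, and hence on the reduced chains of $C$. So $f$ induces an isomorphism between the Tate hypercohomology groups of the reduced chains of $A$ and of $B$. Up to a shift in degree, these are the groups in the statement.
\end{proof}

\begin{proposition}\label{prop:compare}
Let $U\neq0$ be a unitary representation of $Q$, with unit sphere $S$ of dimension $n$. Let $Y$ be an $(n-1)$-connected finite $Q$-CW-complex of dimension at most $n$, such that $Y^L\simeq S^L$ for all $1\ne L\le Q$. Then $H_n(Y)$ is a stably trivial $\bZ Q$-lattice.
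\end{proposition}

\begin{proof}
The module $H_n(Y)$ is a lattice because $\dim Y\le n$. Give $S$ a finite $Q$-CW-structure, and choose a homotopy equivalence $S^Q\to Y^Q$ between the fixed sets. It extends, cell by cell, to a $Q$-map $f\colon S\to Y$. Indeed, a cell $Q/L\times D^j$ of $S$ has $j\le\dim S^L$, while $Y^L$ is $(\dim S^L-1)$-connected.

We show by downward induction that $f^L$ is an $\ell$-equivalence for every $L\ne1$. This is clear if $L=Q$ or if $S^L$ is empty. Otherwise $W_Q(L)\ne1$, and by induction Lemma \ref{lem:smith} applies to the $W_Q(L)$-map $f^L\colon S^L\to Y^L$. Since the action is unitary, $W_Q(L)$ fixes the fundamental class of $S^L$. By Lemma \ref{lem:generator}, the image of this class is not divisible by $\ell$. In other words, $f^L$ has degree prime to $\ell$, as required.

Now Lemma \ref{lem:smith} applies to $f$ itself. Lemma \ref{lem:generator}, with $y=f_*[S]$, finishes the proof.
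\end{proof}

\section{Construction of the complex: attaching cells}\label{sec:construction}

\begin{proof}[The proof of Theorem B]
Replacing $d$ by a positive multiple changes neither the essential subgroups nor the hypotheses. We will do this repeatedly. To begin with, we arrange that the non-zero values of $d$ are at least $4$.

Suppose that $d(L)>0$. A subgroup $K\ge L$ which is maximal subject to $d(K)=d(L)$ is essential. By (a), there is therefore a smallest essential subgroup $\bar L$ containing $L$, and $d(\bar L)=d(L)$ because $L\le\bar L\le K$. Any $G$-space $X$ with essential isotropy groups satisfies
\begin{equation}\label{eq:bar}
X^L=X^{\bar L}\ \text{ if }d(L)>0,\qquad X^L=\emptyset\ \text{ if }d(L)=0.
\end{equation}

Let $H_1,\dots,H_r$ represent the conjugacy classes of essential subgroups, with $|H_1|\ge\dots\ge|H_r|$. Let $\cE_i$ be the set of conjugates of $H_1,\dots,H_i$. Note that an essential subgroup which contains a member of $\cE_i$ belongs to $\cE_i$. By induction on $i$, replacing $d$ by a multiple at each stage, we construct a finite $G$-CW-complex $X$ with isotropy in $\cE_i$ such that
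\begin{equation}\label{eq:good}
X^K\simeq S^{d(K)-1}\quad\text{and}\quad\dim X^K=d(K)-1
\end{equation}
for all $K\in\cE_i$. For $i=0$ we take $X=\emptyset$. For $i=r$, the theorem follows from \eqref{eq:bar}.

Suppose that $X$ has been constructed for $i-1$. Put $H=H_i$, $W=W_G(H)$ and $n=d(H)-1\ge3$. If $L>H$ and $d(L)>0$, then $\bar L\in\cE_{i-1}$. Since $H$ is essential, \eqref{eq:bar} and \eqref{eq:good} give
\begin{equation}\label{eq:above}
X^L\simeq S^{d(L)-1}\quad\text{and}\quad\dim X^L=d(L)-1<n\qquad\text{for all }L>H.
\end{equation}
In particular, $X^H=\bigcup_{L>H}X^L$ has dimension less than $n$.

Given a cellular map $S^{j-1}\to X^H$, we can attach $G/H\times D^j$ to $X$ along its equivariant extension. We call this \emph{attaching an $H$-cell} of dimension $j$. It adds a free orbit $W\times D^j$ to $X^H$, and it does not change $X^K$ for $K\in\cE_{i-1}$ or for $K>H$.

\medskip\noindent\textbf{Step 1: Killing the lower homotopy groups.}
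Attach $H$-cells of dimension at most $n$ until $Y=X^H$ is $(n-1)$-connected. Finitely many suffice: we first make $Y$ non-empty, connected and simply connected, and after that its first non-zero homotopy group is finitely generated by the Hurewicz theorem.

Let $M=H_n(Y)$. By (b) and \eqref{eq:above}, Proposition \ref{prop:compare} applies to the action of each non-trivial Sylow subgroup of $W$ on $Y$. So Proposition \ref{prop:power} provides $k\ge1$ and free $\bZ W$-modules $F,F'$ with $M^{\otimes k}\oplus F\cong\bZ\oplus F'$.

\medskip\noindent\textbf{Step 2: Taking a join.}
Replace $X$ by its $k$-fold join, with the diagonal action. Replace $d$ by $kd$, and $n$ by $k(n+1)-1$. Fixed sets commute with joins, so \eqref{eq:good} still holds for $K\in\cE_{i-1}$, and so does \eqref{eq:above}.

The new isotropy groups are intersections of the old ones, so they are essential by (a). We pass to the $G$-subcomplex $\bigcup_{K\in\cE_i}X^K$, which we again call $X$. It has isotropy in $\cE_i$, and it has the same fixed sets for $K\in\cE_i$ and for $K>H$.

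The new $Y=X^H$ is the $k$-fold join of the old one. It is therefore $(n-1)$-connected, of dimension at most $n$, and $H_n(Y)\cong M^{\otimes k}$ by the K\"unneth formula. Thus
\begin{equation}\label{eq:stable}
H_n(Y)\oplus F\cong\bZ\oplus F'.
\end{equation}

\medskip\noindent\textbf{Step 3: Cancelling the free summands.}
By \eqref{eq:above}, every $n$-cell of $Y$ has isotropy group exactly $H$. Hence the cellular chain module $C=C_n(Y)$ is free over $\bZ W$. Remove the $G$-orbits of these $n$-cells from $X$. What remains is a subcomplex. Indeed, a cell whose closure meets an open $n$-cell of $Y$ has isotropy group contained in $H$, and hence equal to $H$. So it lies in $Y$ and has dimension at most $n$.

The $H$-fixed set is now the $(n-1)$-skeleton $B$ of $Y$, which is $(n-2)$-connected. There is an exact sequence of lattices $0\to H_n(Y)\to C\to H_{n-1}(B)\to0$. Adding $F$ to its first two terms and using \eqref{eq:stable}, we obtain
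$$0\to\bZ\oplus F'\to C\oplus F\xrightarrow{\ \partial\ }H_{n-1}(B)\to0.$$
The quotient $(C\oplus F)/F'$ is a lattice, so by (F1) there is a retraction $\rho\colon C\oplus F\to F'$. Then
$$(\partial,\rho)\colon C\oplus F\longrightarrow H_{n-1}(B)\oplus F'$$
is surjective, and its kernel is isomorphic to $\bZ$.

For each element of a $\bZ W$-basis of $F'$, attach an $H$-cell of dimension $n-1$ along a constant map. This turns $B$ into an $(n-2)$-connected complex $B'$ of dimension at most $n-1$, with
$$\pi_{n-1}(B')\cong H_{n-1}(B')\cong H_{n-1}(B)\oplus F'.$$
For each element of a $\bZ W$-basis of $C\oplus F$, attach an $H$-cell of dimension $n$ along a map representing its image under $(\partial,\rho)$. Now $X^H$ is simply connected and $n$-dimensional, and it has the homology of $S^n$. So $X^H\simeq S^n$. Thus \eqref{eq:good} holds for all $K\in\cE_i$, and the induction is complete.
\end{proof}

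\section{The proof of Theorem A}\label{sec:proofA}

Let $G$ have rank at least two. Suppose that for each $p\in\PG$ we are given a non-zero unitary representation $V_p$ of $G_p$ which \emph{respects fusion}. This means that its character takes equal values on $G$-conjugate elements. After passing to multiples, we may assume that the $V_p$ have the same dimension, and that $2|G|$ divides every $\dim_{\bR}V_p^K$. Define
\begin{equation}\label{eq:d}
d(H)=\begin{cases}\dim_{\bR}V_p^K&\text{if $H$ is conjugate to $K\le G_p$, with $p\in\PG$,}\\0&\text{otherwise.}\end{cases}
\end{equation}
This is a well-defined dimension function, since $\dim_{\bC}V_p^K$ is the average of the character over $K$.

Let $H\le K\cap J$, and suppose that $\la K,J\ra$ is a $p$-group with $p\in\PG$. Then
\begin{equation}\label{eq:absorb}
d(J)=d(H)\quad\Longrightarrow\quad d(\la K,J\ra)=d(K),
\end{equation}
because after conjugating $\la K,J\ra$ into $G_p$ we have $V_p^K\subseteq V_p^H=V_p^J$.

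\begin{lemma}\label{lem:b}
Suppose that $\rk_qW_G(H)\le1$ whenever $H\ne1$ is a $p$-group with $d(H)>0$ and $q\ne p$. Then $d$ satisfies condition \textup{(b)} of Theorem B.
\end{lemma}

\begin{proof}
Let $H$ be essential, and let $Q/H$ be a non-trivial Sylow $\ell$-subgroup of $W_G(H)$. If $Q$ is an $\ell$-group and $\ell\in\PG$, conjugate $Q$ into $G_\ell$ and take $U=V_\ell^H$.

Otherwise, either $H=1$ and $\ell\notin\PG$, or $H$ is a non-trivial $p$-group with $p\ne\ell$. In both cases $d(L)=0$ for $H<L\le Q$, and $Q/H$ has rank one. So $Q/H$ has a unique subgroup of order $\ell$, which is central. Inducing a non-trivial linear character from this subgroup gives a representation $U_0$ in which no non-trivial subgroup fixes a non-zero vector. Since $\dim_{\bR}U_0$ divides $2|G|$, it divides $d(H)$. We take for $U$ the multiple of $U_0$ of real dimension $d(H)$.
\end{proof}

The representations $V_p$ come from the following two results.

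\begin{theorem}[Jackson {\cite[Theorems 35 and 44]{jackson}}]\label{thm:jackson}
Let $G$ be a finite group of rank two, and let $p\in\PG$.
\begin{enumerate}
\item If $p$ is odd and $\Qd(p)$ is not $p'$-involved in $G$, then $\Omega_1(Z(G_p))$ is strongly closed.
\item If $p=2$, then $G_2$ has a non-zero unitary representation which respects fusion, and in which no subgroup isomorphic to $(\bZ/2)^2$ fixes a non-zero vector.
\end{enumerate}
\end{theorem}

\begin{proof}[The proof of Theorem A]
For each $p\in\PG$, we choose $V_p$ in one of two ways.

\medskip\noindent\textbf{Case 1:} \emph{$G_p$ has a strongly closed, central, elementary abelian subgroup $Z\ne1$.}
As in \cite[Proposition 27]{jackson}, let $V_p$ be the orthogonal complement of $\bC[G_p/Z]$ in the regular representation $\bC[G_p]$. Its character is constant on $Z\setminus\{1\}$ and vanishes outside $Z$, so it respects fusion. For $K\le G_p$ we have
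$$\dim_{\bC}V_p^K=\frac{|G_p|}{|K|}\Bigl(1-\frac{|K\cap Z|}{|Z|}\Bigr).$$
As long as this number is positive, it decreases strictly when $K$ is enlarged. In particular, $V_p$ is faithful. The number is zero when $K\cong(\bZ/p)^2$, since $\rk_pG=2$ forces $Z\le K$.

\medskip\noindent\textbf{Case 2:} \emph{There is no such subgroup.}
By hypothesis (i) and Theorem \ref{thm:jackson}(1), we have $p=2$ and $G$ has the rank one intersection property. Let $V_2$ be given by Theorem \ref{thm:jackson}(2). Its kernel is strongly closed and has rank at most one. If the kernel were non-trivial, its unique involution would generate a strongly closed central subgroup, and we would be in Case 1. So $V_2$ is faithful.

\medskip
Define $d$ by \eqref{eq:d}. In both cases no subgroup $(\bZ/p)^2$ fixes a non-zero vector of $V_p$, so every subgroup $H$ with $d(H)>0$ belongs to $\cH$. Condition (b) therefore follows from hypothesis (ii) and Lemma \ref{lem:b}.

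To check (a), let $K$ and $L$ be essential, and put $H=K\cap L$. The trivial subgroup is essential because all the $V_p$ are faithful, so we may assume that $H\ne1$. Suppose that $J\ge H$ and $d(J)=d(H)$. Then $K$, $L$ and $J$ belong to $\cH_p$ for a single prime $p$, and we must show that $J=H$.

In Case 1, this follows from the strict decrease noted above. In Case 2, the rank one intersection property shows that $\la K,J\ra$ is a $2$-group, so $d(\la K,J\ra)=d(K)$ by \eqref{eq:absorb}. Since $K$ is essential, $J\le K$. In the same way $J\le L$, and hence $J=H$.

Theorem B now gives a finite $G$-homotopy representation whose isotropy groups are essential, and therefore belong to $\cH$.
\end{proof}

\section{Discussion and an example}\label{sec:discussion}

In \cite{hy16}, Theorem A is derived from a result which starts from arbitrary fusion-respecting representations $V_p$, for a group of any rank. The existence assertion of that result \cite[Theorem 5.1]{hy16} also follows from Theorem B.

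\begin{proposition}
Let $d$ be defined by \eqref{eq:d} and satisfy the hypothesis of Lemma \ref{lem:b}. Suppose also that $d(\la K,L\ra)=d(H)$ whenever $H\le K\cap L$ and $d(H)=d(K)=d(L)>0$. Then the conclusion of Theorem B holds for $d$.
\end{proposition}

\begin{proof}
Only (a) has to be checked. By assumption, each $H$ with $d(H)>0$ lies in a largest subgroup $H^*$ with $d(H^*)=d(H)$. This subgroup is normalized by $N_G(H)$, and $H$ is essential exactly when $H^*=H$.

We claim that $H^*\le L^*$ whenever $H\le L$ and $d(L)>0$. Since $L$ has prime power order, $H$ is subnormal in $L$, so it is enough to treat the case where $H$ is normal in $L$. If $H^*$ and $L$ are $p$-groups for the same $p\in\PG$, then so is $LH^*$. In that case $d(LH^*)=d(L)$ by \eqref{eq:absorb}, and the claim follows.

Otherwise, $H^*$ is a non-trivial $p$-group and $L$ is a non-trivial $q$-group, for distinct $p,q\in\PG$. Then $H=1$, so $H^*$ is normal in $G$ and $\rk_qW_G(H^*)=\rk_qG\ge2$. This contradicts the hypothesis of Lemma \ref{lem:b}, and the claim is proved.

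For essential $K$ and $L$, we conclude that $(K\cap L)^*\le K^*\cap L^*=K\cap L$. So $K\cap L$ is essential.
\end{proof}

\begin{example}
Let $G=S_5$, so that $\PG=\{2\}$ and $G_2$ is dihedral of order $8$. Take for $V_2$ the complexification of the rotation representation $G_2\subset SO(3)$, whose character depends only on the order of an element. Up to a multiple, $d$ equals $3$ on the trivial subgroup, $1$ on the non-trivial cyclic $2$-subgroups, and $0$ elsewhere.

The essential subgroups are the conjugates of $\la(1234)\ra$, of $\la(12)\ra$ and of $1$, and any two distinct ones meet trivially. The Sylow subgroups of odd order are cyclic, so Lemma \ref{lem:b} applies. Three rounds of the induction in Section \ref{sec:construction} then give a finite homotopy representation of $S_5$ with cyclic $2$-group isotropy. Such an action was first constructed in \cite{hpy}.
\end{example}

\end{document}
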